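\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Exact Domain Growth Law of ANNNI Chain at Zero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ordering kinetics of the axial next nearest neighbor Ising (ANNNI) chain quenched from infinite to zero temperature under multi-spin heat bath dynamics. In the wet antiphase we prove that the density of domain walls is asymptotically $(96Kt)^{-1/3}$, where $K$ is an escape rate of four walls. The walls become Poisson distributed, and the scaled spin correlation function is exactly $e^{-x}\cos x$. In the ferromagnetic phase and in the dry antiphase we prove that the growth exponent is $1/2$. These exponents previously rested on simulations, rate equations and renormalization arguments.
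\end{abstract}

\maketitle

The growth of order after a quench is governed by the motion and the reactions of topological defects \cite{Bray}. In the ANNNI model \cite{Selke} the competing interactions turn these reactions into many body processes, as Redner and Krapivsky explained for the chain with single spin flips \cite{RK}. Cheon and Chang \cite{CC} removed the pinning of that dynamics by updating blocks of spins. For the chain they measured an exponent near $1/2$ in the ferromagnetic phase and the dry antiphase, and $0.35$ in the wet antiphase. They attributed the last value to a four body rate equation, which gives $1/3$, and they found anisotropic exponents in two dimensions. Later work with single spin flips \cite{Sen,Biswas} reported a dynamic exponent $2.3\pm0.1$ for the dry chain. The theory behind these interpretations consists of scaling, mean field and renormalization arguments \cite{Kang,Privman,Lee}. The closest theorem we know is that of Stephenson \cite{Stephenson}, who extended a method of van den Berg and Kesten \cite{BK}. It gives the decay $t^{-1/(n-1)}$ for an $n$ body reaction of random walkers in dimension $d\ge2n+4$, that is, $d\ge12$ for four bodies.

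In this paper we prove all three growth exponents of the chain. In the wet antiphase we also obtain the amplitude, the scaling function and the densities of the short domains. As in Refs.~\cite{BK,Stephenson}, the aim is to justify a rate equation by looking back in time. What makes this possible in one dimension is a labeling of the walls under which each wall has no drift until it is able to react.

The energy of the chain is $-\sum_xS_xS_{x+1}+\kappa\sum_xS_xS_{x+2}$, with $x\in\mathbb Z$. The ground state is ferromagnetic for $0<\kappa<1/2$. For $\kappa>1/2$ it is the antiphase $\cdots\uparrow\uparrow\downarrow\downarrow\cdots$, called wet if $\kappa\le1$ and dry if $\kappa>1$. The spins start independent and unbiased. Each block of $b$ consecutive spins is updated at rate one, to a state drawn uniformly from those of lowest energy given the other spins. We take $b\ge2$, and also allow $b=1$ in the dry phase.

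Call a bond broken if its spins differ. In the antiphase a site is a defect $A$ if neither of its bonds is broken, and a defect $B$ if both are. Their excess energies are $2\kappa-1$ and $2\kappa+1$. A run of $m\ge2$ equal spins (an $m$-mer) contains $m-2$ defects $A$, and a monomer is a $B$. We count an $A$ as one particle, and a $B$ as three particles in the wet phase and one in the dry phase. In the ferromagnet the particles are the broken bonds. The excess energy per site lies between two constant multiples of the particle density $\rho(t)$.

For the wet phase, let $\Omega_n$ be the set of possible arrangements of $n$ particles on an otherwise perfect chain, excluding those with a $B$ if $\kappa<1$. For $y\in\Omega_n$ with $n\le4$, let $h(y)$ be the probability that these particles never annihilate, so that $h=1$ for $n\le3$. For $y\in\Omega_4$, let $V(y)$ be the number of blocks whose update annihilates them. Define the finite sum
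\begin{equation}
K=\sum_{y\in\Omega_4/\text{translations}}V(y)\,h(y).\tag{1}
\end{equation}
Our main result is that, for $1/2<\kappa\le1$, we have $K>0$ and
\begin{equation}
\rho(t)=(96Kt)^{-1/3}\,[1+O(t^{-\delta})]\tag{2}
\end{equation}
for some $\delta>0$. The particle positions multiplied by $\rho(t)$ converge in law to a Poisson process of unit density. If $r$ is even and $r\rho(t)\to x$, then
\begin{equation}
C(r,t)=(-1)^{r/2}\,\E\,S_0S_r\longrightarrow e^{-x}\cos x.\tag{3}
\end{equation}
The densities $\rho_m$ of $m$-mers satisfy
\begin{equation}
\rho_3\sim\rho,\quad\rho_4\sim2\rho^2,\quad\rho_5\sim4\rho^3,\quad\rho_6\sim8h(0,1,2,3)\rho^4,\tag{4}
\end{equation}
while $\rho_1=e^{-(b+2)t}/4$ for $\kappa<1$ and $\rho_1\sim4\rho^3$ for $\kappa=1$. In the other two phases we prove, for every $\varepsilon>0$ and large $t$,
\begin{equation}
t^{-1/2-\varepsilon}\le\rho(t)\le
\begin{cases}Ct^{-1/2},&0<\kappa<1/2,\\ C(\ln t/t)^{1/2},&\kappa>1.\end{cases}\tag{5}
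\end{equation}

The proof has three parts. We first bound the many particle densities in all phases, which leads to Eq.~(5). We then derive a rate equation with controlled errors for the wet phase, Eq.~(21), and finally we solve it. Throughout, $k=2,3,4$ in the ferromagnetic, dry and wet phase respectively. The positive constants $c,C,\delta$ may change from line to line and may depend on $b$, $\kappa$ and the order of a moment.

We begin with a single update in the antiphase. It changes defects only in the window $W$ of $w=b+2$ sites formed by the block and its two neighbors. Let $\alpha,\beta\in\{0,1\}$ indicate whether the bonds leaving $W$ on the left and right are broken, and let $j$ be the number of broken bonds inside $W$. The block can produce every inner pattern with the same parity of $j$. Since $w-\#A+\#B=2j+\alpha+\beta$, the residue $q\in\{0,1,2,3\}$ of $\#A-\#B$ modulo 4 is conserved. Comparing energies, the new pattern consists of $q$ defects $A$, with one exception: for $q=3$ it is a single $B$ if $\kappa>1$, and it may be of either kind if $\kappa=1$. In the wet phase an update therefore reduces the number of particles in $W$ modulo 4. For $\kappa<1$ no $B$ is created and each is removed at rate $w$, which gives the stated $\rho_1$.

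A pattern without $B$ is a tiling by $A$'s and dominoes, a domino being two sites joined by a broken bond. Consecutive $A$'s are thus at odd distances. The updated window contains $m=\lfloor(w-\alpha-q)/2\rfloor$ whole dominoes, and all orders of the tiles are equally likely. If $W$ starts at $a$ and has center $c_W$, the mean positions of the first $A$ and of the center of mass of the $A$'s are
\begin{equation}
a+\alpha+\frac{2m}{q+1}\qquad\text{and}\qquad c_W+\frac{\alpha-\beta}{2}.\tag{6}
\end{equation}
For a single $B$ one takes $q=1$ and replaces $\alpha,\beta$ by $1-\alpha,1-\beta$.

In the ferromagnet an update reduces the number of broken bonds touching the block modulo 2. A remaining one is placed uniformly among the positions not adjacent to another broken bond. In every phase a lone particle performs a symmetric random walk with bounded steps, whose variance at time $s$ we write as $2Ds$. In the antiphase it moves on one sublattice, and the steps $\pm2$ have positive rate.

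We now label the particles. If an update preserves their number, the labels keep their order, with ties broken at random. Otherwise the survivors are chosen uniformly at random. The others die, and continue as independent lone walks that affect nothing. A cluster is a maximal group of defects with consecutive distances less than $w$; different clusters move independently. It is reactive if it holds at least $k$ particles or is a dry $AB$ pair. Deaths occur only in reactive clusters. Within a reactive cluster we let any two particles at distance less than $w$ exchange labels at rate one. Such exchanges do not alter the spins.

The other clusters with several particles are $AA$, the dry $BB$, the wet $AAA$ and the wet $B$. Each has zero total drift. Except for $AAA$, this follows from reflection symmetry. For $AAA$, Eq.~(6) gives the total drift $\frac12\sum_x\sum_{W\ni x}(\alpha-\beta)$, where $x$ runs over the three defects. Here $\sum_{W\ni x}\beta$ counts the dominoes inside $(x,x+w]$. It equals $\lfloor(w-j_+(x))/2\rfloor$, where $j_+(x)$ is the number of members of the cluster in that interval. The sum of $\alpha$ is given in the same way by $j_-(x)$. The values of $j_+$ and those of $j_-$ form the same list, either $2,1,0$ or $1,1,0$, so the drift vanishes. At $\kappa=1$ the outcome $B$ has its mean position shifted by $-(\alpha-\beta)$ in the windows containing all three defects. These shifts cancel. For odd $w$ we have $\alpha=\beta$, and for even $w$ they alternate in sign over an even number of windows, in each of which $B$ is equally likely.

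Let $d_1$ be the drift of the first particle in $AA$, $AAA$ or $BB$. Compare it, window by window, with the same defect standing alone, which has no drift. The first expression in Eq.~(6) does not increase with $q$, and it is strictly below its value at $q=1$ in the window starting at that particle. Hence $d_1<0$ for $AA$ and $AAA$; at $\kappa=1$ the outcomes $B$ cancel as before. For $BB$, which turns into $AA$, we get $d_1\le0$ from
\[
\alpha+\tfrac23\lfloor(w-\alpha-2)/2\rfloor\le1-\alpha+\lfloor(w+\alpha-2)/2\rfloor .
\]
We let the first two particles exchange labels at the rate $-d_1$ divided by their distance, and treat the last two particles of $AAA$ symmetrically. The outer particles then have zero drift, and so does the middle one, because the total is zero. The three particles of a wet $B$ have equal drifts, hence zero drift.

The labeled positions $X_i$ have bounded jumps and bounded jump rates. In every configuration they have two further properties.

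(a) If particle $i$ is in a reactive cluster, or is one of $k$ living particles in an interval of length $R$, it dies within unit time with probability at least $c_R>0$.

(b) While none of $n$ given particles is in a reactive cluster, their position vector has zero drift, and its covariance rate is at least $c$ times the identity.

For (a) it is enough to exhibit a bounded sequence of moves that kills $i$. While the cluster of $i$ is not reactive, move the nearest outside defect toward it, using the window that has this defect at its far end. Once it is reactive, take a shortest run of consecutive defects that includes $i$ and holds at least $k$ particles, or take the $AB$ pair. Push this run together in the same way. Broken bonds in the ferromagnet, and $A$'s in the antiphase, can be brought together until $k$ of them react. A $B$ reacts with the first defect that shares its window, except that a dry $BB$ first becomes $AA$. Any earlier loss of particles can also kill a member of the run. Thus some specified member dies, and preliminary exchanges make that member $i$.

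For (b), consider a linear form in the positions that no move changes. Its coefficients vanish on dead particles and on the outer members of a cluster, which can jump outward alone. They vanish on the middle of $AAA$ because of the exchanges. They vanish on a wet $B$, which can split in any order and with a net displacement. There are finitely many nonreactive clusters, so the bound is uniform.

By (a), the total time that a particle spends in reactive clusters has an exponential tail. By (b) and the Burkholder inequality, for $s\ge1$ and every $p$,
\begin{equation}
|\E[X_i(s)-X_i(0)]|\le C,\qquad\E\sup_{r\le s}|X_i(r)-X_i(0)|^p\le Cs^{p/2}.\tag{7}
\end{equation}
This estimate and all those up to Eq.~(12) hold uniformly over initial configurations.

We next convert reaction probabilities into density bounds. Suppose that, for every $\ell\ge2$, any $k$ living particles in an interval of length $\ell$ lose a member within time $s_\ell$ with probability at least $\pi_\ell$. Suppose also that $s_\ell\ge\max(\ell^2,1/\pi_\ell)$ and that $t_\ell=s_\ell/\pi_\ell$ satisfies $t_{2\ell}\ge2t_\ell$. Put $\phi(x)=1/(1+x^2)$ and $R=\sqrt t$, and let $N(s)=\sum_i\phi((X_i(s)-x)/R)$, summed over living particles. We claim that, for every integer $p\ge1$ and every $x$,
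\begin{equation}
\E N(t)^p\le C(\sqrt t/\ell)^p\qquad\text{if }t\ge Ct_\ell.\tag{8}
\end{equation}
Expand $N(s_\ell)^p$ over $p$-tuples, and drop the factors that require survival except for the first member. Let $Q$ be the ratio of the final to the initial product of $\phi$'s, and $\Delta X$ the displacement of the tuple. Taylor's formula and Eq.~(7) give $\E Q\le1+C(1/R+s_\ell/R^2)$. Since $|\phi'|\le\phi$, we also have $Q\ge\frac12-C|\Delta X|^2/R^2$. With $N=N(0)$ and initial weights $\phi_i$, it follows that
\[
\E N(s_\ell)^p\le N^p\Big(1+\frac CR+\frac{Cs_\ell}{R^2}\Big)-\frac12N^{p-1}\sum_i\phi_i\Pr(i\text{ dies by time }s_\ell).
\]
In each interval of length $\ell$, all but at most $k-1$ particles can be grouped into $k$-tuples. The last sum is therefore at least $c\pi_\ell(N-CR/\ell)$. For $t\ge Ct_\ell$ we obtain
\[
\E N(s_\ell)^p\le(1-c\pi_\ell)N^p+C\pi_\ell(R/\ell)^p .
\]
After $C/\pi_\ell$ repetitions the old moment is multiplied by at most $2^{-p-1}$, and at most $C(R/\ell)^p$ is added. Start from $N\le CR$ and repeat this with $\ell=2,4,8,\dots$. The total time needed is $O(t_\ell)$, which proves Eq.~(8).

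A crude choice of $\pi_\ell$ is available at once. Let $Y$ be the vector of the $k$ positions relative to their center of mass. Stop when one of the particles enters a reactive cluster, when $|Y|\le R_0$, or when $|Y|\ge2k\ell$. By (b) and Taylor's formula, $|Y|^{-\gamma}$ and $|Y|^2-cs$ are submartingales until then, if $\gamma$ and $R_0$ are large constants. So one of the first two events stops the process with probability at least $c\ell^{-\gamma}$, and the mean stopping time is $O(\ell^2)$. By Markov's inequality and (a) we may take $\pi_\ell=c\ell^{-\gamma}$ and $s_\ell=C\ell^{\gamma+2}$. Equation (8) then gives $\E N(t)^2\le Ct^{1-\delta}$.

This already shows that particles rarely touch. Say that a living particle is in contact if its cluster contains another particle. Apply Dynkin's formula to the convex function $[1+(X_i-X_j)^2]^{1/2}$. By (b) and Eq.~(7), two particles spend a mean time $O(\sqrt s)$ within distance $w$ during a period $s$. The probability that they get so close at all is at most $C\phi(z/\sqrt s)$, where $z$ is their initial distance. Apply this to the period $[s,2s]$ and sum over the living $j$. Using $\phi(z+z')\le2(1+z'^2)\phi(z)$, the Cauchy--Schwarz inequality and the bound on $N$, the mean contact time of $i$ in that period is $O(s^{1-\delta})$. Summing over dyadic periods,
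\begin{equation}
\E\,[\text{contact time of }i\text{ during }[0,s]]\le Cs^{1-\delta}.\tag{9}
\end{equation}

We can now compare tagged particles with independent Brownian motions. Let $g_s$ be the Gaussian density with variance $2Ds$ in each coordinate. Let $X(s)$ be the positions of $n$ distinct particles, living or dead, with $X(0)=x$. For $\sigma\ge1$ and $s\ge0$ we claim that
\begin{equation}
|\E g_\sigma(X(s)-z)-g_{\sigma+s}(x-z)|\le(g_{\sigma+s}*\mu)(x-z),\tag{10}
\end{equation}
where $\mu$ is a positive measure of mass at most $C\sigma^{-\delta}$ that depends only on $n,\sigma,s$.

First let $s\le\sigma$, and apply Dynkin's formula to $g_{\sigma+s-r}(X(r)-z)$. The integrand is $O(\sigma^{-(n+3)/2})$ if no tagged particle is in contact. It is $O(\sigma^{-(n+2)/2})$ if none is in a reactive cluster, and $O(\sigma^{-(n+1)/2})$ otherwise. By Eq.~(9) the left side of Eq.~(10) is thus $O(\sigma^{-n/2-\delta})$. By Eq.~(7) it is also $O(\sigma^{-n/2}(1+|x-z|/\sqrt\sigma)^{-2n-2})$. The geometric mean $e$ of these two bounds has integral $O(\sigma^{-\delta/2})$ and obeys $e\le Cg_{\sigma+s}*e$. This proves the claim for $s\le\sigma$. For larger $s$, go backward from the final time in steps that double the variance. The measures $\delta_0+\mu$ of the steps are convolved, and $\prod_{j\ge0}[1+C(2^j\sigma)^{-\delta}]\le1+C\sigma^{-\delta}$. This proves Eq.~(10).

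Taking $\sigma=1$ gives
\begin{equation}
\Pr(X(s)=z)\le H_s(x-z),\qquad H_s=Cg_{1+s}*(\delta_0+\mu).\tag{11}
\end{equation}
The lattice sum of $H_s$ is bounded. If $j$ of the coordinates must lie within a bounded distance of each other, the sum is $O((1+s)^{-(j-1)/2})$.

These estimates give the correct order of $\pi_\ell$. Take $k$ particles within distance $\ell$, and let $J$ be the time in $[0,2\ell^2]$ during which their diameter is at most $R_0$. Integrate Eq.~(10) over $z=(y,\dots,y)$, with $\sigma$ a large constant. For large $\ell$ and $\ell^2\le s\le2\ell^2$ this yields $\E\int g_\sigma(X(s)-z)\,dy\ge c\ell^{1-k}$. By Eq.~(11), diameters above a large constant $R_0$ contribute less than half of this bound. Hence $\E J\ge c\ell^{3-k}$. On the other hand, from any configuration, $\E J\le C\int_0^{2\ell^2}(1+s)^{-(k-1)/2}ds$. By the strong Markov property, the ratio of these two bounds is a lower bound for $\Pr(J>0)$. With (a), which also covers bounded $\ell$, we may take $s_\ell=C\ell^2$ and $\pi_\ell=c$, $c/\ln\ell$, $c/\ell$ for $k=2,3,4$.

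Let $\theta(t)$ be a constant multiple of $t^{-1/2}$, $(\ln t/t)^{1/2}$, $t^{-1/3}$ in these three cases. Let $\eta_t(x)$ be the number of living particles at $x$. Let $F_n(t)$ be the supremum, over $y\in\mathbb Z^n$, of the mean number of $n$-tuples of distinct living particles located at $y$. Equation (8) gives the first of the bounds
\begin{equation}
\E[(g_t*\eta_t)(x)]^n\le C\theta(t)^n,\qquad F_n(t)\le C\theta(t)^n.\tag{12}
\end{equation}
The second follows from the first by applying Eq.~(11) between $t/2$ and $t$ and using H\"older's inequality. The case $n=1$ proves the upper bounds in Eq.~(5).

For the lower bounds we return to the random initial state. Run a second copy of the chain, whose initial spins are reversed on the negative half line. Use the same clocks and the same random choices, made in terms of the bonds. Suppose that at time $t$, with probability tending to one, the copies agree for $x\ge r$ and are opposite for $x\le-r$. They have the same law, so $\E S_{-r}S_r\to0$. But $S_{-r}S_r$ has a prescribed value when there is no defect in $[-r,r]$. Hence $(2r+1)\rho(t)\ge\frac12-o(1)$. Information travels at a bounded speed up to exponentially small probabilities \cite{Liggett}, so $r=Ct$ is allowed. This gives $\rho(t)\ge c/t$ in every phase.

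For $k\le3$ we can take $r=Ct^{1/2+8\varepsilon}$ with $\varepsilon$ small. Up to time $\sqrt t$, use the bounded speed. Divide each later dyadic period $[s,2s]$ into about $t^{8\varepsilon}$ equal slots. Assign to successive slots successive intervals of length $\sqrt s$, moving to the right. By Eqs.~(7) and (8), up to probabilities smaller than any power of $t$, at most $t^\varepsilon$ particles of either copy visit the interval during its slot, and each moves less than $\sqrt s\,t^{-3\varepsilon}$. The interval then contains $4w$ consecutive sites that stay free of defects in both copies throughout the slot. Updates inside this stretch change nothing, so disagreement cannot cross it. The disagreement therefore advances by at most one interval per slot. The left side is treated in the same way. Since $\varepsilon$ is arbitrary, Eq.~(5) is proved.

We now turn to the wet phase. Four particles can be moved far apart by outward jumps. From diameter $\ell$, their probability of ever reacting is $O(\ell^{-1/2})$, by Eq.~(7) for times below $\ell$ and Eq.~(11) afterward. Thus $h>0$ and $K>0$, and we fix $\theta=(96Kt)^{-1/3}$.

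Since we do not yet know that $\rho$ is of order $\theta$, all errors must be kept proportional to the actual density. Put $\bar m=t^{1/3}\rho(t/4)$, so that $ct^{-2/3}\le\bar m\le C$. Write $X\prec Y$ if $X\le C_\varepsilon t^\varepsilon Y$ for every $\varepsilon>0$. The density $\rho$ is nonincreasing. By Eq.~(12), the smoothed density exceeds $t^\varepsilon\theta$ only with a probability smaller than any power of $t$. Truncating it at this level in the proof of the bound on $F_n$ gives
\begin{equation}
F_n(r)\prec\bar m\,\theta^n\qquad(t/2\le r\le2t).\tag{13}
\end{equation}
We use the time scales $T=t^{9/10}$, $\tau=t^{1/4}$ and $\sigma=t^{1/16}$. Let $\F_t$ be the history up to time $t$, and put $u_s=g_s*\eta_t$. For $s\ge t^{4/5}/2$, expand a product of $n$ such fields into a sum over tuples. The terms with repeated particles have mean $\prec\bar m\theta^n/(\theta\sqrt s)\prec\bar m\theta^nt^{-1/15}$. In particular $\E u_s^n\prec\bar m\theta^n$, and likewise $\E u_s^n\le C\theta^n$. We write $X\simeq_nY$ if $\E|X-Y|\le Ct^{-\delta}\bar m\theta^n$.

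The first step toward the rate equation is a factorization at intermediate distances. Let $\sum'$ run over ordered $n$-tuples of distinct living particles. For $t^{4/5}/2\le s\le3T$, uniformly in $z\in\mathbb R^n$,
\begin{equation}
\E\Big[{\sum}'g_\sigma(X(t+s)-z)\,\Big|\,\F_t\Big]\simeq_n\prod_{i=1}^nu_{\sigma+s}(z_i).\tag{14}
\end{equation}
If the tuples alive at time $t$ are kept in the sum even after a death, this follows from Eqs.~(10) and (13). It remains to remove those with a first death at some time $t+s-r$. If the reacting window contains $j$ members of the tuple, it contains at least $4-j$ other particles; here $j=4$ stands for four or more. By Eq.~(10) the mean contribution is at most
\[
C\sum_{j=1}^4\int_0^sF_{n+4-j}(t+s-r)\,(\sigma+r)^{-(j-1)/2}dr\prec\bar m\theta^n\big(\theta^3T+\theta^2\sqrt T+\theta+\sigma^{-1/2}\big).
\]
Each term in the last bracket is a negative power of $t$, which proves Eq.~(14).

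The second step treats short distances. Fix $n\le4$ and a shape $y\in\Omega_n$, with first site $y_1$. Let $f_s(y)$ be the expected number, given $\F_t$, of sets of $n$ living particles located at $y$ at time $t+s$. For $t^{4/5}\le s\le3T$ we claim that
\begin{equation}
f_s(y)+f_s(y+1)\simeq_n2^n\,h(y)\,u_s(y_1)^n.\tag{15}
\end{equation}

Let $P_r(x,y)$ be the transition probability of $n$ particles alone on the chain, including their annihilation, and set it to zero for $x\notin\Omega_n$. Updates choose uniformly among states of equal energy, so $P_r$ is symmetric and $\sum_xP_r(x,y)\le1$. Sum $P_{\tau-r}(x,y)$ over the positions $x$ of all sets of $n$ living particles at time $t+s-\tau+r$, and apply Dynkin's formula on $0\le r\le\tau$. A set that touches no other particle evolves as if alone, and it remains inside or outside $\Omega_n$, so it contributes nothing. (For $\kappa<1$ we discard here and below the exponentially small terms with a $B$.) The sets that touch another particle contribute a mean error $\prec\tau\bar m\theta^{n+1}$, which is small because $\tau\theta\le Ct^{-1/12}$. Hence the left side of Eq.~(15) may be replaced by the conditional mean of the sum of $\psi(x)=P_\tau(y,x)+P_\tau(y+1,x)$ over the sets present at time $t+s-\tau$.

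Let $\nu(z)$ equal $P_{\tau-\sigma}(y,z)$ if all gaps of $z$ exceed $\sigma$, and zero otherwise. By Eq.~(11), a smaller gap has probability $O(\sigma/\sqrt\tau)$, and annihilation after time $\tau-\sigma$ has probability $O(\tau^{-1/2})$. So $\nu$ has mass $h(y)+O(t^{-1/16})$. From such a $z$, the particles move independently during the remaining time $\sigma$, apart from a negligible probability. By the local central limit theorem \cite{Lawler}, the law of a lone displacement is $2g_\sigma$ on the even sites, up to $O(\sigma^{-1/3})$ in the $\ell^1$ norm. An increasing tuple has odd gaps exactly when its parities agree with those of $z$ or of $z+1$. Therefore
\begin{equation}
\psi(x)=2^n\,\mathbf 1(x\in\Omega_n)\sum_z\nu(z)\,g_\sigma(x-z)\tag{16}
\end{equation}
up to $O(t^{-\delta})$ in $\ell^1$. This error costs $O(t^{-\delta}F_n)$ in the sum over sets.

The indicator in Eq.~(16) can be dropped. Tuples that are not increasing have negligible weight. An increasing tuple with an even gap has a further particle within its span, and such tuples cost $O(\sqrt\tau F_{n+1})$. Now apply Eq.~(14) over the time $s-\tau$. By Eq.~(7), $|z_i-y_1|$ has mean $O(\sqrt\tau)$ under $\nu$. Replacing each $u_{\sigma+s-\tau}(z_i)$ by $u_s(y_1)$ thus changes the kernels by $O(\sqrt{\tau/s})$ in $\ell^1$, on average. This proves Eq.~(15).

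The third step is the balance of particles. Let $d_r(y)$ be the number of particles that an update of the window starting at $y$ would destroy at time $r$. Take $t/2\le t'<t''\le2t$, $\Delta=t''-t'$ and $t^{4/5}\le S\le t$. Dynkin's formula gives, at each point $x$,
\begin{equation}
g_S*\eta_{t''}=g_{S+\Delta}*\eta_{t'}-Z+R+M,\qquad Z=\int_{t'}^{t''}g_{S+t''-r}*d_r\,dr,\tag{17}
\end{equation}
where $M$ is a martingale increment. The remainder $R$ contains third derivatives of $g$ for lone particles, second derivatives for particles in nonreactive clusters, and first derivatives for reactive clusters. The variance of $M$ comes from jumps, weighted by $g'^2$, and from deaths, weighted by $g^2$. By Eq.~(13),
\begin{equation}
\begin{gathered}
\E Z\prec\bar m\theta^4\Delta,\qquad\E M^2\prec\bar m(\theta+\theta^4\Delta)S^{-1/2}\prec\bar m\theta S^{-1/2},\\
\E|R|\prec\bar m\Delta\big(\theta S^{-3/2}+\theta^2S^{-1}+\theta^4S^{-1/2}\big)\prec\bar m\theta^4\Delta\,t^{-2/15}.
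\end{gathered}\tag{18}
\end{equation}

We also need the second moment of $Z$. Bound $d_r(y)d_{r'}(y')$, for $r<r'$, by the number of pairs of quadruples in the two windows. Trace the second quadruple back to time $r$ with Eq.~(11). Disjoint quadruples contribute $O(F_8)$. If they share $j\ge1$ particles, the sum over $y'$ is $O(F_{8-j}(1+r'-r)^{-(j-1)/2})$, and the weight of $y'$ is $O(S^{-1/2})$. Integrating over $r'$ gives
\begin{equation}
\E Z^2\prec\bar m(\theta^4\Delta)^2+\bar m\theta^4\Delta S^{-1/2}\big(\theta^3\Delta+\theta^2\sqrt\Delta+\theta+1\big),\tag{19}
\end{equation}
where the last bracket is bounded.

We use Eq.~(17) twice. First take $t''=t$ and $\Delta=t^{19/20}$, and put $U=g_\Delta*\eta_{t-\Delta}$. For $t^{4/5}\le s\le T$ and $|z|\le t^{0.46}$, the kernels $g_{s+\Delta}(\cdot+z)$ and $g_\Delta$ differ by $O(t^{-\delta})$ in $\ell^1$. By Eq.~(18), $u_s(x+z)-U(x)$ is then the sum of a term that is $\simeq_10$ and a term of mean square $O(t^{-\delta}\bar m\theta^2)$. Multiply by $4(u_s^3+U^3)$. Truncation at $t^\varepsilon\theta$ handles the first term and the Cauchy--Schwarz inequality the second, so that
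\begin{equation}
u_s(x+z)^4\simeq_4U(x)^4.\tag{20}
\end{equation}

Next take $t'=t$ and $\Delta=S=T$. The times before $t+t^{4/5}$ contribute $\prec\bar m\theta^4Tt^{-1/10}$ to $\E Z$. At later times, $d$ equals four times the number of quadruples in the window, unless five or more particles are present, which costs $O(F_5)$. Each shape $y$ fits into a window in $V(y)$ ways. Averaging over two adjacent windows costs $O(F_4T^{-1/2})$. Equation (15) then replaces the conditional mean of $d_{t+s}$ by $4\sum_yV(y)\cdot8h(y)u_s^4=32Ku_s^4$. The Gaussian weights are negligible beyond $t^{0.46}$, so Eq.~(20) gives
\[
T^{-1}\,\E[Z\,|\,\F_t]\simeq_432K\,g_T*u_T^4 .
\]
By Eqs.~(18) and (19), $M$ and $Z-\E[Z\,|\,\F_t]$ have mean square $\prec\bar m\theta^2(T/t)\,t^{-1/60}$.

To state the resulting rate equation, start from a large $t_0$ and define
\[
T_j=t_j^{9/10},\quad t_{j+1}=t_j+T_j,\quad\lambda_j=\frac{T_j}{3t_j},\quad v_j=\frac{g_{T_j}*\eta_{t_j}}{\theta(t_j)} .
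\]
Let $G_j$ be convolution with $g_{T_{j+1}}$. Let $\langle\cdot\rangle$ denote expectation together with an average over $x\in[0,1]$. This average is invariant under all real translations, and $m_j=\langle v_j\rangle=\rho(t_j)/\theta(t_j)$. We have $32KT_j\theta(t_j)^3=\lambda_j$ and $\theta(t_j)/\theta(t_{j+1})=1+\lambda_j+O(\lambda_j^2)$. Hence, with $\bar m_j$ the value of $\bar m$ at $t_j$,
\begin{equation}
\begin{gathered}
v_{j+1}=G_j\big[v_j+\lambda_j(v_j-v_j^4)\big]+R_j+M_j,\\
\E[M_j\,|\,\F_{t_j}]=0,\qquad\langle|R_j|\rangle+\langle M_j^2\rangle\le C\lambda_jt_j^{-\delta}\bar m_j .
\end{gathered}\tag{21}
\end{equation}
The errors are summable, since $\sum_{j\ge J}\lambda_jt_j^{-\delta}\le Ct_J^{-\delta}$. All moments of $v_j$ are bounded.

We now show that $v_j\to1$. Let $\Phi$ be convex, with a bounded Lipschitz derivative. Taylor's formula removes $R_j$ and $M_j$, and Jensen's inequality removes $G_j$. This gives
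\begin{equation}
\langle\Phi(v_{j+1})\rangle\le\langle\Phi(v_j)\rangle+\lambda_j\langle\Phi'(v_j)(v_j-v_j^4)\rangle+C\lambda_jt_j^{-\delta}\bar m_j.\tag{22}
\end{equation}
First take $\Phi(v)=[1+(v-1)_+^2]^{1/2}-1$. Then $\Phi'(v)(v-v^4)\le-3\Phi(v)$, so $\langle\Phi(v_j)\rangle\le Ct_j^{-\delta}$. With the moment bounds this yields
\begin{equation}
\langle(v_j-1)_+\rangle+\langle(v_j^4-v_j)_+\rangle\le Ct_j^{-\delta}.\tag{23}
\end{equation}

To see that $m_j$ stays away from zero, apply Eq.~(22) to $-\Psi$, where $\Psi(v)=1-(1-v)_+^2$ for $v\ge0$ and $\Psi(v)=2v$ for $v<0$. We have $\Psi'(v)(v-v^4)\ge0$ for $v\ge0$. Thus $a_j=\langle\Psi(v_j)\rangle$ satisfies $a_{j+1}\ge a_j-C\lambda_jt_j^{-\delta}\bar m_j$. Also $a_j\le2m_j$, and truncation gives $m_j\prec a_j$. There are arbitrarily large $J$ with $\rho(t_J/4)\le100\rho(t_J)$, for otherwise $\rho=O(t^{-2})$, contrary to $\rho\ge c/t$. For such $J$ and all $i\ge J$, monotonicity of $\rho$ gives
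\[
\bar m_i\le C\max_{J\le l\le i}m_l\le Ct_i^{\delta/2}\max_{J\le l\le i}a_l .
\]
Summing the errors from the index at which the maximum is attained, we get $a_j\ge(1-Ct_J^{-\delta/2})\max_{J\le l\le j}a_l$. For $J$ large this is at least $a_J/2$. Hence $m_j\ge c_0$ for some $c_0\in(0,1)$ and all large $j$.

It remains to exclude large depleted regions. Given $j$, now choose $J$ with $t_J$ close to $t_j^{1/4}$, and iterate Eq.~(21) from $J$ to $j$. The initial term is $g_S*\eta_{t_J}/\theta(t_J)$ with $S\ge t_j/2$. At time $t_J$, correlations are exponentially small beyond distance $Ct_J$. This term therefore differs from $m_J$ by $O(t_J^{5/3}t_j^{-1/2})=O(t_j^{-1/12})$ in mean square. The accumulated $R_i$, and the accumulated $M_i$, which are orthogonal, have mean absolute value $O(t_J^{-\delta})$. By Eq.~(23), so does the negative part of the accumulated terms $\lambda_i(v_i-v_i^4)$. Consequently $\langle\mathbf 1(v_j<c_0/2)\rangle\le Ct_j^{-\delta}$.

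For $c_0/2\le v\le1$ we have $v-v^4\ge\frac12c_0(1-v)$. Averaging Eq.~(21) and using Eq.~(23) now gives
\[
1-m_{j+1}\le(1-\tfrac12c_0\lambda_j)(1-m_j)+C\lambda_jt_j^{-\delta}.
\]
Hence $1-m_j\le Ct_j^{-\delta}$, and with Eq.~(23), $\langle|v_j-1|\rangle\le Ct_j^{-\delta}$. This proves Eq.~(2) at the times $t_j$, and monotonicity of $\rho$ extends it to all times.

The spatial structure follows from the same estimates. Write a large time as $t_j+s$ with $T_j\le s\le3T_j$. The fields on the right of Eqs.~(14) and (15), divided by $\theta$, are Gaussian averages of $v_j$. They converge to 1 in every moment. By translation invariance, Eq.~(15) gives each shape $y\in\Omega_n$ the density $2^{n-1}h(y)\rho^n[1+o(1)]$. Adding one more neighboring particle costs a factor $O(\rho)$. This proves Eq.~(4) and the monomer law at $\kappa=1$. For $\kappa<1$ it explains the descending order $3,4,5,6,1$ of the $m$-mer densities observed in Ref.~\cite{CC}.

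Next integrate the mean of Eq.~(14) against a smooth, compactly supported function of $\rho z$. Since $\rho\sqrt\sigma\to0$, the smoothing by $g_\sigma$ has no effect in the limit. All factorial moment measures of the rescaled positions thus converge to Lebesgue measure, which proves the Poisson limit.

For even $r$, the product $(-1)^{r/2}S_0S_r$ is $-1$ raised to the number of defects on the odd sites of $[1,r]$. The product $(-1)^{r/2}S_1S_{r+1}$ is given in the same way by the even sites. With probability tending to one there is no $B$ in $[1,r]$, and then its $n$ defects alternate between the sublattices. The average of the two products is therefore $\cos(\pi n/2)$. For a Poisson variable $n$ of mean $x$, its expectation is $\mathrm{Re}\,e^{x(i-1)}=e^{-x}\cos x$. This proves Eq.~(3).

Finally we estimate the amplitude for pair updates, $b=2$, with $1/2<\kappa<1$. Only four adjacent $A$'s annihilate, and they do so at rate one. Hence $K=h(0,1,2,3)=1/(1+\mathcal R)$, where $\mathcal R$ is the resistance from that shape to infinity in the network whose conductances are the jump rates \cite{Doyle}. Describe a shape by the numbers $(n_1,n_2,n_3)$ of dominoes in its gaps, and call $n=n_1+n_2+n_3$ its level. An $A$ and an adjacent domino change places through two windows. Each contributes the rate $1/3$ if its fourth site is an $A$, and $1/2$ otherwise. An adjacent pair $AA$ jumps over a domino at rate $1/3$. The total conductance from level $n$ to level $n+1$ is then $(n+1)(n+7/3)$. Short-circuiting each level gives
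\[
\mathcal R\ge\sum_{n\ge0}\frac1{(n+1)(n+7/3)}>0.896 .
\]

For an upper bound we use the P\'olya urn flow \cite{Levin}. Each shape of level $n$ emits the current $p_n=2/[(n+1)(n+2)]$, of which a fraction $(n_i+1)/(n+3)$ goes to the shape with $n_i$ raised by one. From level 0 we use the direct edges, of conductances $5/6$, $2/3$, $5/6$, which dissipate $13/30$. From higher levels, an increase of $n_2$ is routed half through $n_1+1$ and half through $n_3+1$. The outward edges used have conductance at least $5/6$, and the edges within a level at least $2/3$. On level $n$, the means of $(n_1-n_3)^2$ and $(n_2+1)^2$ are $n(n+3)/6$ and $(n+2)(n+3)/6$. Thomson's principle gives
\[
\mathcal R\le\frac{13}{30}+\sum_{n\ge1}p_n\Big[\frac65\Big(\frac12+\frac n{12(n+3)}\Big)+\frac{n+2}{8(n+3)}\Big]=\frac{19}{16}.
\]
Inserting both bounds in Eq.~(2), we find
\begin{equation}
0.270<\lim_{t\to\infty}t^{1/3}\rho(t)<0.284\qquad(b=2,\ 1/2<\kappa<1).\tag{24}
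\end{equation}

In summary, the ANNNI chain under multi-spin heat bath dynamics has the growth exponent $1/3$ throughout the wet antiphase, including the wetting point, and $1/2$ in the ferromagnetic phase and the dry antiphase. In the wet phase the four body rate equation is asymptotically exact, in the form $d\rho/dt=-32K\rho^4$, and the walls are asymptotically Poisson distributed. In the dry phase Eq.~(5) covers single spin flips, so the decay exponent of the excess energy is $1/2$ and the value $2.3$ of Ref.~\cite{Sen} cannot be the asymptotic dynamic exponent. Two points are not settled here. The logarithmic factor in the dry phase is proved only as an upper bound on $\rho$. The two dimensional exponents of Ref.~\cite{CC} also remain unproved, since our argument relies on the free diffusion of isolated walls.

The scaling function (3) contains no adjustable parameter. It gives $L(t)\approx0.54/\rho(t)$ for the length defined by $C(L,t)=1/2$, and it has a negative minimum of about $-0.067$ at $x=3\pi/4$. These values, together with the ratios in Eq.~(4), offer direct tests of four body coarsening in simulations and in chain-like modulated materials.

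\end{document}
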